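\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\cP}{\mathcal P}
\let\epsilon\varepsilon
\let\phi=\varphi

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remarks}[theorem]{Remarks}

\begin{document}

\title{A product bound for semigroups of valuations on local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 13A18; Secondary 13H15, 16W50}

\begin{abstract}
Cutkosky and Teissier gave a polynomial bound for the growth of the graded algebra which a valuation of arbitrary rank defines on a noetherian local domain. We give a short proof of their theorem, with the same constant and in the same generality. We deduce it from a stronger inequality, valid for regions of every size, which bounds the counting function of a valuation of rank $n$ by a product of $n$ counting functions of valuations of rank at most one. This inequality is proved by clearing a denominator and uses no multiplicity theory.
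\end{abstract}

\maketitle

Let $R$ be a noetherian local domain, and let $\nu$ be a valuation of its fraction field which is nonnegative on $R$, with center $p$. To each value $\phi$ are attached the ideals $\cP_\phi=\{f\in R\mid \nu(f)\ge\phi\}$ and $\cP_\phi^+=\{f\in R\mid \nu(f)>\phi\}$. The quotient $G_\phi=\cP_\phi/\cP_\phi^+$ is an $R/p$-module of finite rank $r(\phi)$, and $r(\phi)>0$ exactly when $\phi$ lies in the semigroup $\nu(R\setminus\{0\})$. A bound for the sum of the $r(\phi)$ over a region of the value group is therefore a constraint on this semigroup.

The classical constraints are that the semigroup is well ordered, of ordinal type at most $\omega^n$ if $\nu$ has rank $n$ (\cite{ZS}, Appendix 3), and Abhyankar's inequality \cite{Ab}. Cutkosky and Teissier asked for others in \cite{CT1}. A polynomial bound on growth in rank one was found by Cutkosky \cite{C1}. In the form given by Cutkosky, Dalili and Kashcheyeva (\cite{CDK}, Theorem 2.1), it comes from the inclusion $p^y\subseteq\cP_{y\nu(p)}$.

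The extension to all ranks is the main theorem of Cutkosky and Teissier's paper \cite{CT2} (Theorem 1.7 there, and Theorem \ref{main} below). Their regions are built from slices, each lying above a value $\phi$ of the next coarser valuation. Their proof, the only one we know, estimates each slice by the Hilbert--Samuel polynomial of the module $G_\phi$, and passes from one center to the next by the associativity formula for multiplicities. It treats equal and distinct centers separately, and takes the finiteness of the slices from \cite{ZS}. The asymptotic estimates are then combined by an induction on the rank, in which an auxiliary prime changes at each step.

\medskip\noindent
$\bullet$ \textit{Throughout, $R$ is a noetherian local domain and $\nu$ is a valuation of its fraction field, of rank $n\ge1$, which is nonnegative on $R$. It need not dominate $R$. The letters $y,y_1,\ldots,y_n$ denote positive integers.}
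\medskip

In Section 1 we compare each slice directly with the slice through the origin. Multiplication by a suitable element $a$ sends $G_\phi$ into a free submodule, and it shifts all values by the same amount. Hence the slice above $\phi$ contributes at most $r(\phi)$ times as much as a slightly longer slice above $0$ (Lemma \ref{slice}). Only the additivity of length is needed. There are no cases to distinguish, and the finiteness of the slices is part of the conclusion. Multiplying these inequalities gives a bound with no error term (Theorem \ref{product}), and the theorem of Cutkosky and Teissier follows by applying the rank one inclusion above to each factor. Hilbert--Samuel polynomials enter only at this last stage, because the statement is phrased in terms of multiplicities.

The slices, the passage through one rank at a time, and the use of a chain of valuation ideals are taken from \cite{CT2}; see in particular Lemma 1.2 there. Comparing a torsion free module with a free submodule is a classical device, familiar from the formula for the multiplicity of a module in terms of its rank (\cite{M}, Theorem 14.8; for graded families of ideals, compare \cite{C2}). Our contribution is to apply it to the valuation filtration itself, where it gives an inequality at every finite stage.

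In Section 2 we show by an example that the lengthening of the slices cannot be avoided, and that the constant of Cutkosky and Teissier is optimal.

\section{Product bounds on valuation ideals}

We keep as far as possible the notation of \cite{CT2}. Let $0=\Phi_0\subset\Phi_1\subset\cdots\subset\Phi_n=\Gamma$ be the convex subgroups of the value group of $\nu$. For $1\le i\le n+1$, let $\nu_i$ be the induced valuation with group $\Gamma_i=\Gamma/\Phi_{i-1}$, let $p_i$ be its center on $R$, and put $S_i=\nu_i(R\setminus\{0\})$. Thus $\nu_1=\nu$, the valuation $\nu_{n+1}$ is trivial, and
$$
(0)=p_{n+1}\subsetneq p_n\subseteq\cdots\subseteq p_1.
$$
On a nonzero ideal $I$ the valuation $\nu_i$ has a least value $\nu_i(I)$, attained at one of finitely many generators. For $1\le i\le n$, put $t_i=\nu_i(p_i)>0$ and let $\lambda_i:\Gamma_i\to\Gamma_{i+1}$ be the projection. We write $\ell_i(M)$ for the length of $M_{p_i}$ over $R_{p_i}$.

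For $\phi\in\Gamma_i$, the ideals $\cP_\phi$ and $\cP_\phi^+$ are formed with $\nu_i$, and we put
$$
G_\phi=\cP_\phi/\cP_\phi^+,\qquad r(\phi)=\ell_i(G_\phi).
$$
Elements of $p_i$ have positive $\nu_i$-value and the other elements of $R$ have value zero. So $G_\phi$ is a finitely generated torsion free $R/p_i$-module, and $r(\phi)$ is its rank. We have $r(\phi)\ge1$ if $\phi\in S_i$, and $G_\phi=0$ otherwise.

\begin{definition}\label{regions}
For $1\le i\le n$ and $\phi\in S_{i+1}$, let $\tilde\phi=\nu_i(\cP_\phi)$. This is the least element of $S_i\cap\lambda_i^{-1}(\phi)$. The \emph{slice} of length $y$ above $\phi$ is
$$
W_i(\phi,y)=\{\psi\in S_i\mid \lambda_i(\psi)=\phi\ \text{ and }\ \psi<\tilde\phi+yt_i\}.
$$
Given $y_1,\ldots,y_n$, define sets $B_i\subseteq S_i$ by
$$
B_{n+1}=\{0\},\qquad B_i=\bigsqcup_{\phi\in B_{i+1}}W_i(\phi,y_i).
$$
\end{definition}

The set $B_i$ depends only on $y_i,\ldots,y_n$. To measure it we use the functions
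$$
h_i(y)=\ell_i\bigl(R/(p_{i+1}+\cP_{yt_i})\bigr),\qquad
H_i(y)=\ell_i\bigl(R/(p_{i+1}+p_i^y)\bigr).
$$
The first is the counting function of the valuation, of rank at most one, which $\nu_i$ induces on $R/p_{i+1}$. The second is the Hilbert--Samuel function of $(R/p_{i+1})_{p_i}$. Both are nondecreasing, and $p_i^y\subseteq\cP_{yt_i}$ gives
\begin{equation}\label{rankone}
h_i(y)\le H_i(y)<\infty.
\end{equation}

\begin{lemma}\label{slice}
Let $1\le i\le n$ and $\phi\in S_{i+1}$. There is an integer $c\ge0$ such that, for all $y$, the slice $W_i(\phi,y)$ is finite and
$$
\sum_{\psi\in W_i(\phi,y)}r(\psi)\le r(\phi)\,h_i(y+c).
$$
\end{lemma}

\begin{proof}
Choose a free $R/p_{i+1}$-submodule $F\subseteq G_\phi$ of rank $r(\phi)$, and an element $a\in R\setminus p_{i+1}$ with $aG_\phi\subseteq F$. The value $\nu_i(a)$ lies in $\ker\lambda_i$, which is the smallest nonzero convex subgroup of $\Gamma_i$. Since $t_i>0$, we have $\nu_i(a)\le ct_i$ for some integer $c\ge0$.

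Given $y$, put $J=\cP_{(y+c)t_i}$ and let $N$ be the kernel of the composite map
$$
\cP_\phi\longrightarrow G_\phi\stackrel{a}{\longrightarrow}F\longrightarrow F/JF.
$$
Then
$$
\ell_i(\cP_\phi/N)\le\ell_i(F/JF)=r(\phi)\,h_i(y+c).
$$

Let $f\in N$ and $\psi\in W_i(\phi,y)$. We have $af\in J\cP_\phi+\cP_\phi^+$. The elements of $J\cP_\phi$ have $\nu_i$-value at least $\tilde\phi+(y+c)t_i>\psi+\nu_i(a)$. Those of $\cP_\phi^+$ also have $\nu_i$-value greater than $\psi+\nu_i(a)$, because $\lambda_i(\psi+\nu_i(a))=\phi$. Hence $\nu_i(af)>\psi+\nu_i(a)$, that is, $f\in\cP_\psi^+$.

Any elements $\psi_1<\cdots<\psi_k$ of $W_i(\phi,y)$ therefore give a chain
$$
\cP_\phi\supseteq\cP_{\psi_1}\supset\cP_{\psi_1}^+\supseteq\cdots\supseteq\cP_{\psi_k}\supset\cP_{\psi_k}^+\supseteq N,
$$
so that $k\le r(\psi_1)+\cdots+r(\psi_k)\le\ell_i(\cP_\phi/N)$. Both assertions follow.
\end{proof}

\begin{theorem}\label{product}
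There are integers $c_i=c_i(y_{i+1},\ldots,y_n)\ge0$, for $1\le i\le n$, such that for all $y_1,\ldots,y_n$,
$$
\sum_{\phi\in B_1}r(\phi)\le\prod_{i=1}^n h_i(y_i+c_i).
$$
\end{theorem}

\begin{proof}
By Lemma \ref{slice} the sets $B_n,\ldots,B_1$ are finite. Let $c_i$ be the largest of the integers $c$ which the lemma attaches to the elements of $B_{i+1}$. It depends only on $y_{i+1},\ldots,y_n$, and
$$
\sum_{\psi\in B_i}r(\psi)\le h_i(y_i+c_i)\sum_{\phi\in B_{i+1}}r(\phi).
$$
Multiply these $n$ inequalities, noting that the sum over $B_{n+1}$ equals $1$.
\end{proof}

We now rewrite this bound in terms of multiplicities. If $E$ is a nonzero finitely generated module of dimension $d$ over a noetherian local ring with maximal ideal $m$, then for large $y$ the length of $E/m^yE$ is a polynomial in $y$ of degree $d$ (\cite{M}, Section 13). The multiplicity $e_m(E)$ is $d!$ times its leading coefficient. Fix a prime $p_0\supseteq p_1$ of $R$, and define $\ell_0$ and $H_0$ by the same formulas as above. For $0\le i\le n$, put
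$$
m_i=p_iR_{p_i},\qquad d_i=\dim\,(R/p_{i+1})_{p_i},\qquad e_i=e_{m_i}\bigl((R/p_{i+1})_{p_i}\bigr).
$$
Thus $H_i(y+c)\sim e_iy^{d_i}/d_i!$ as $y\to\infty$, for every fixed $c$.

In the next statement, as in \cite{CT2}, each $\phi_i$ runs through elements of $S_i$. When $p_i=p_{i+1}$, the convention of that paper is that the range of $\phi_i$ is all of $S_i\cap\lambda_i^{-1}(\phi_{i+1})$. In either case this range is $W_i(\phi_{i+1},y_i)$, because $\lambda_i(t_i)=0$ if $p_i\ne p_{i+1}$, while $\lambda_i(t_i)>0$ if $p_i=p_{i+1}$. So the iterated sum below is the sum over $\phi_1\in B_1$.

\begin{theorem}[Cutkosky and Teissier]\label{main}
There are functions $s_n(\epsilon)$ and $s_i(\epsilon,y_{i+1},\ldots,y_n)$, for $1\le i<n$, such that for every $\epsilon>0$,
\begin{multline*}
\sum_{\phi_n\in[0,\,y_nt_n[}\ \ \sum_{\phi_{n-1}\in[\tilde\phi_n,\,\tilde\phi_n+y_{n-1}t_{n-1}[}\cdots
\sum_{\phi_1\in[\tilde\phi_2,\,\tilde\phi_2+y_1t_1[}
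e_{m_0}\bigl((\cP_{\phi_1}/\cP_{\phi_1}^+)_{p_0}\bigr)\\
\le(1+\epsilon)\,\frac{\prod_{i=0}^n e_i}{\prod_{i=1}^n d_i!}\,\prod_{i=1}^n y_i^{d_i}
\end{multline*}
whenever $y_n\ge s_n(\epsilon)$ and $y_i\ge s_i(\epsilon,y_{i+1},\ldots,y_n)$ for $1\le i<n$.
\end{theorem}

\begin{proof}
For $\phi\in S_1$ we have $e_{m_0}((G_\phi)_{p_0})\le e_0\,r(\phi)$. This is standard, and equality holds, but we include the argument. Let $T$ be the quotient of $G_\phi$ by a free $R/p_1$-submodule of rank $r(\phi)$. Then $(G_\phi)_{p_0}$ has dimension $d_0$, while the torsion module $T_{p_0}$ is zero or has smaller dimension. Hence, as required,
$$
\ell_0(G_\phi/p_0^yG_\phi)\le r(\phi)H_0(y)+\ell_0(T/p_0^yT)=r(\phi)H_0(y)+o(y^{d_0}).
$$

By Theorem \ref{product} and (\ref{rankone}), the sum in the statement is therefore at most $e_0\prod_{i=1}^nH_i(y_i+c_i)$. It remains to choose $s_i\ge1$ so that
$$
H_i(y+c_i)\le(1+\epsilon)^{1/n}\,\frac{e_i}{d_i!}\,y^{d_i}\qquad\text{for all }y\ge s_i.
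$$
This choice depends only on $\epsilon$ and $c_i$, hence only on $\epsilon,y_{i+1},\ldots,y_n$.
\end{proof}

Since $r(\phi)\ge1$ on $S_1$, Theorem \ref{product} also bounds the semigroup itself.

\begin{corollary}
For all $y_1,\ldots,y_n$, the number of elements of $B_1$ is at most $\prod_{i=1}^nh_i(y_i+c_i)$, and hence at most $\prod_{i=1}^nH_i(y_i+c_i)$.
\end{corollary}

\begin{remarks}
1) The shifts $c_i$ come from the values of the denominators $a$. We can take $c_n=0$, since $G_0=R$ for the trivial valuation. If $p_i=p_{i+1}$, then $\nu_i(a)=0$ and $h_i=1$, so the index $i$ contributes nothing to the product.

2) Theorem \ref{product} can give a smaller order of growth than Theorem \ref{main}, because $h_i$ may grow more slowly than $H_i$. On a regular local ring of dimension two, the counting function of a rank one valuation can grow like $y^\alpha$ for any rational $\alpha$ with $1\le\alpha\le2$ (\cite{CDK}, Section 4).
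\end{remarks}

\section{Necessity of the shifts}

The shift $c_i$ in Theorem \ref{product} and the threshold $s_i$ in Theorem \ref{main} are allowed to depend on $y_{i+1},\ldots,y_n$. This dependence is already needed for a monomial valuation on a quadric cone.

\begin{example}
There is a rank two valuation dominating a three dimensional local domain for which no constant shifts $c_1,c_2$ satisfy Theorem \ref{product}, and for which the inequality of Theorem \ref{main}, with $p_0=p_1$, holds if and only if $y_2\le\epsilon y_1$. In particular, the constant in Theorem \ref{main} cannot be lowered.
\end{example}

\begin{proof}
Let $k$ be a field and let $x,u,z$ be indeterminates. The algebra $k[x,xz,u,uz]$ has as a basis the monomials $x^\alpha u^\beta z^j$ with $\alpha,\beta\ge0$ and $0\le j\le\alpha+\beta$. Let $R$ be its localization at $(x,xz,u,uz)$. For a nonzero $f\in k(z)[x,u]$, let $\nu(f)$ be the lexicographically least pair $(\alpha,\beta)$ such that $x^\alpha u^\beta$ occurs in $f$. This defines a rank two valuation dominating $R$, with
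$$
p_2=(x,xz),\qquad t_2=1,\qquad t_1=(0,1),\qquad \tilde\alpha=(\alpha,0).
$$
The monomial basis shows that $r(\alpha,\beta)=\alpha+\beta+1$ for $\alpha,\beta\ge0$. Therefore
$$
\sum_{\phi\in B_1}r(\phi)=\sum_{\alpha=0}^{y_2-1}\sum_{\beta=0}^{y_1-1}(\alpha+\beta+1)
=\Bigl(1+\frac{y_2}{y_1}\Bigr)\frac{y_1^2y_2}{2}.
$$

The ring $R_{p_2}=k(u,z)[x]_{(x)}$ is a discrete valuation ring, so $h_2(y)=y$. With constant shifts and $y_1$ fixed, the bound of Theorem \ref{product} would be linear in $y_2$, whereas the sum is quadratic in $y_2$.

The ring $R/p_2=k[u,uz]_{(u,uz)}$ is regular of dimension two. Thus $d_1=2$, $d_2=1$ and $e_0=e_1=e_2=1$, and the right hand side in Theorem \ref{main} is $(1+\epsilon)y_1^2y_2/2$. Since $p_0=p_1$, the left hand side is the sum computed above, and the second assertion follows.
\end{proof}

\end{document}
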